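\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{innerass}{Assumption}
\newenvironment{ass}[2]{\renewcommand{\theinnerass}{#1}\begin{innerass}[#2]}{\end{innerass}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\indep}{\perp\!\!\!\perp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\title{Demand estimation without counterfactual homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Structural demand models predict a market's counterfactual shares by assuming that all markets convert observed outcomes into counterfactual ones in the same way. We show that micro-data make this assumption unnecessary. In an additive random utility model, we let every market have its own nonparametric distribution of tastes and price coefficients, and we observe each market at one price vector. With $J$ products and $K$ random price coefficients, joint moments of a market's shares at \emph{different} prices are identified up to order $\lfloor J/K\rfloor$ when prices are exogenous, and no further. Under arbitrary equilibrium pricing with unbounded cost shifters, they are identified up to order $\lfloor (J-1)/K\rfloor$. Order two yields a prediction for each market together with its exact mean squared error. When that error is zero, market-level counterfactuals are point-identified, and homogeneity follows from the data. This answers a question of \citet{chen} for this class of models.
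\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Markups, pass-through and merger effects depend on the demand curve of a particular market, but each market is observed at one point on its curve. \citet{chen} shows how structural demand models fill this gap. They impose \emph{counterfactual homogeneity}: one function, common to all markets, turns the outcome at one price into the outcome at another. The assumption excludes natural settings in which markets have unobservably different consumers. Yet every model that identifies market-level counterfactuals must satisfy it, and the micro-data model of \citet{bh24} imposes a stronger form of it. Chen closes by asking whether identification is possible without these cross-market restrictions when treatment does not vary within a market.

Behind this question is a practical one: if markets do differ, how wrong are our market-level predictions? The prediction error involves the same market at two prices, so it appears to be beyond the reach of even a randomized experiment.

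We show that micro-data answer both questions. We study an additive random utility model with $J$ products. Each market draws its own joint distribution of $J$ product-specific tastes and $K$ price coefficients. Apart from regularity conditions, neither this distribution nor its variation across markets is restricted. Two markets may therefore have identical shares in every demographic group and different elasticities.

Our main result is that \emph{cross-world moments} are nevertheless identified. These are expectations of products of one market's shares at different prices. With exogenous prices, moments of order $N$ are identified if and only if $NK\le J$. With endogenous prices and unbounded cost shifters, $NK\le J-1$ suffices, and no model of conduct or of the first stage is needed. If utility is linear in price, then two products in the first case, or three in the second, identify the variance across markets of every price effect.

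Three consequences follow. First, the data determine a prediction of each market's counterfactual shares \emph{and its exact mean squared error}. Second, if this error is zero, then the prediction is correct for almost every market, under every structure consistent with the data. Homogeneity is then something we learn. Third, in a large class that includes mixed logit with an arbitrary market-specific mixing distribution, the entire joint distribution of potential outcomes is identified. The analyst need not assume that the truth lies in this class.

The idea is to compare two consumers in the same market. Micro-data reveal the within-market distribution of valuations net of price. Consider the first consumer's valuation of good 1 at prices $p$ and the second consumer's valuation of good 2 at prices $p'$. These belong to different counterfactual worlds, but both are realized when the market is priced at $(p_1,p_2')$. The same splicing works for any two non-collinear linear combinations of goods, and such combinations determine the joint distribution across the two worlds.

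The results have a cost. We replace restrictions across markets with structure within a market: additive consumer-level shifters, and price responses whose market-specific part has finitely many coefficients. The common part of the price response can be nonparametric. Our model and that of \citet{bh24} are not nested. Our exact result for unrestricted markets under arbitrary pricing is an identification-at-infinity result, and Section~\ref{sec:bounded} gives two substitutes for bounded instruments. We do not study estimation.

This paper builds on work on the nonparametric identification of demand. \citet{bh14,bh24} and \citet{bchl} identify market-level counterfactuals when market heterogeneity enters through an invertible $J$-dimensional index. \citet{dhk} identify a random coefficient distribution that is common across markets. \citet{fp} allows richer heterogeneity and identifies average elasticities. \citet{bdp} use covariates to test a candidate counterfactual map, while maintaining that a deterministic map exists.

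Several of our ingredients are classical. Recovering valuations from an additive shifter is the special regressor argument \citep{lewbel}, and \citet{fkrb} exploit the analyticity of the logit. Recovering one distribution of random coefficients from its projections goes back to \citet{bhall}; see \citet{masten} for limited regressor support, and \citet{hsc} and \citet{gaillac} for individual treatment effects. Those arguments correspond to our moments of order one. \citet{vs} identify the law of a random distribution from groups of direct draws. Our problem combines the two difficulties: the coefficient distribution is itself random, and each realization is seen through one projection.

Section~\ref{sec:model} sets out the model and the identification results. Section~\ref{sec:discussion} shows that they are sharp. Section~\ref{sec:bounded} treats nonparametric price responses and bounded instruments. Proofs are in Appendix~\ref{app:proofs}.

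\section{Market-specific consumer populations}\label{sec:model}

We use the potential outcomes notation of \citet{chen}. Markets are i.i.d.\ and contain goods $1,\dots,J$ and an outside good $0$. At prices $p\in\R^J$, the share of good $j$ among consumers with observables $w\in\cW\subset\R^J$ is $Y_j(p)[w]$. We call $Y(p)=Y(p)[\cdot]$ the market's \emph{profile} at $p$. We observe $(Y,P,Z)$, where $Y=Y(P)$ and $Z$ is an instrument. Everything is conditional on market covariates, including any control function.

\begin{ass}{RU}{Random utility}\label{as:ru}
Each market has a distribution $G$ on $\R^{J+K}$, where $1\le K\le J$. A consumer with observables $w$ and type $\theta=(\nu,\beta)\sim G$ gets utility zero from the outside good and
\[
w_j+\nu_j+\sum_{k=1}^K\beta_kp_j^k
\]
from good $j$. The share $Y_j(p)[w]$ is the $G$-probability that $j$ maximizes utility, with ties going to the lowest index. For some $c>0$, $\E\int e^{c|\theta|}\,dG<\infty$.
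\end{ass}

Here $G$ is a \emph{random} distribution, and $\E$ averages over markets. The vector $\nu$ absorbs demand shocks, idiosyncratic errors, and tastes for product characteristics, which may be endogenous. Its dependence on $\beta$ is arbitrary and market-specific. The shifter $w_j$ might be minus the distance to seller $j$. Appendix~\ref{app:index} replaces $w$ by an unknown index $g(w)$.

Let $b(p)$ be the $J\times K$ matrix with entries $p_j^k$, and let $M_p=[\,I_J\;\; b(p)\,]$. For a matrix $L$, write $L_\#G$ for the distribution of $L\theta$ when $\theta\sim G$. We call it a \emph{marginal} of $G$. The market's distribution of valuations net of price is
\[
\Gamma_p=(M_p)_\#G .
\]
Hats denote characteristic functions, so that $\hat\Gamma_p(t)=\hat G(M_p^\top t)$.

\begin{ass}{MD}{Micro-data}\label{as:md}
Either $\cW=\R^J$, or $\cW$ is nonempty and open and, almost surely, $w\mapsto Y_0(p)[w]$ is real analytic on $\R^J$ for every $p$.
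\end{ass}

The second case holds whenever $\nu$ contains an independent \emph{logit shock} $(\varepsilon_j-\varepsilon_0)_{j\le J}$, with $\varepsilon_0,\dots,\varepsilon_J$ i.i.d.\ Gumbel. Since $Y_0(p)[w]=\Gamma_p\{v:v\le -w\}$, Assumption~\ref{as:md} implies that $Y(p)$ and $\Gamma_p$ determine each other.\footnote{Both maps are Borel, by the Lusin--Souslin theorem.} It does not reveal $G$. For any $\delta\in\R^K$, replacing $(\nu,\beta)$ by $(\nu-b(P)\delta,\beta+\delta)$ changes the market's price responses and leaves its observed profile intact.

We impose one of two assumptions on prices.

\begin{ass}{EX}{Exogenous prices}\label{as:ex}
$P\indep G$, and the support of $P$ has nonempty interior.
\end{ass}

\begin{ass}{IV}{Endogenous prices}\label{as:iv}
$Z\indep G$. There is a nonempty open set $\mathcal E\subset\R^J$ such that, for each $e\in\mathcal E$, there are events $\{Z\in B_m\}$ of positive probability and scalars $\lambda_m\to\infty$ for which $P/\lambda_m\to e$ in probability conditional on $Z\in B_m$.
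\end{ass}

Assumption~\ref{as:ex} needs only local price variation. Assumption~\ref{as:iv} lets prices depend on $G$ in any way, and its second part concerns observables only. That part holds if the support of the cost shifters $Z$ contains an open cone and $P-Z$ is bounded in probability uniformly in $Z$. Markups and pass-through may then be nonlinear and market-specific.

Let $\cP^*$ be the set of distributions $F^*$ of $(G,P,Z)$ that satisfy Assumptions~\ref{as:ru} and~\ref{as:md} and the chosen assumption on prices. Each such \emph{structure} generates a distribution $F$ of the observables.

\begin{defn}
A feature of $F^*$ is \emph{identified} at $F$ if it is the same for all $F^*\in\cP^*$ that generate $F$. A \emph{market-level counterfactual} is identified at $F$ if one function of the market's profile and price equals it almost surely under all such $F^*$.
\end{defn}

The second notion adapts Definition~1 of \citet{chen}. It implies \emph{profile homogeneity}: $Y(p')$ is almost surely a function of the whole profile $Y(p)$. The model $\cP^*$ does not impose this. Chen shows that \citet{bh24} impose much more. There, $Y(p')[w]$ is a common function of the single vector $Y(p)[w]$, and all markets have parallel profiles after a common transformation.

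\subsection{Cross-world moments}

Define the \emph{order} of the design by
\[
n=\lfloor J/K\rfloor\ \text{ under Assumption~\ref{as:ex}},\qquad
n=\lfloor (J-1)/K\rfloor\ \text{ under Assumption~\ref{as:iv}}.
\]

\begin{theorem}\label{thm:moments}
Suppose $n\ge1$. At every $F$ generated by $\cP^*$:
\begin{enumerate}
\item For every matrix $L\in\R^{n\times(J+K)}$, the distribution across markets of the marginal $L_\#G$ is identified.
\item For every $N\le n$, all goods $j_1,\dots,j_N$, all prices $p^1,\dots,p^N\in\R^J$ and all $w^1,\dots,w^N\in\cW$, the following moment is identified:
\[
\E\Big[\prod_{i=1}^N Y_{j_i}(p^i)[w^i]\Big].
\]
\end{enumerate}
\end{theorem}

To see why, take $K=1$ and exogenous prices. Then $\hat\Gamma_p(t)=\hat G(t,t^\top p)$ depends on $p$ only through $t^\top p$. Given prices $p,p'$ and linearly independent $s,t\in\R^J$, choose $q$ with $s^\top q=s^\top p$ and $t^\top q=t^\top p'$. In every market,
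\[
\hat\Gamma_p(s)\,\hat\Gamma_{p'}(t)=\hat\Gamma_q(s)\,\hat\Gamma_q(t).
\]
The left side involves two worlds. The right side involves one, so its mean is learned from markets priced at $q$. The tail condition handles values of $q$ outside the support. Linearly independent pairs are dense when $J\ge2$, so Fourier inversion gives the covariance of $Y(p)$ and $Y(p')$. Micro-data are what allow us to evaluate one market at two different frequencies $s$ and $t$.

With endogenous prices, large cost shocks make the \emph{direction} of the price vector exogenous, although markups remain endogenous. In the limit, a consumer's net valuations reveal her $\beta$ and all but $K$ linear combinations of her $\nu$. A similar splicing argument then applies with one product fewer. This is identification at infinity in the sense of \citet{chamberlain}.

\subsection{Predicting market-level counterfactuals}

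Suppose $n\ge2$. Let $r=n-1$ under Assumption~\ref{as:ex} and $r=\lfloor n/2\rfloor$ under Assumption~\ref{as:iv}. Let $\tilde P$ be a baseline price that is independent of $G$ and has a known distribution. It may be a fixed $p$ or an independent copy of $P$. Under Assumption~\ref{as:ex}, the latter choice describes actual markets at their actual prices.

Let $\cH$ be the closed linear span in $L^2$ of the variables
\begin{equation}\label{eq:generators}
\chi(\tilde P)\,\varphi(R_\#\Gamma_{\tilde P}),\qquad R\in\R^{r\times J},\quad \chi,\varphi\text{ bounded and Borel}.
\end{equation}
These are arbitrary nonlinear functions of $r$-dimensional marginals of net valuations. Each can be computed from the baseline profile and price.

\begin{theorem}\label{thm:predict}
Suppose $n\ge2$, and fix a target $Y_j(p')[w]$. There are a function $m$ and a number $\rho\ge0$, both determined by $F$, with the following property. Under every $F^*\in\cP^*$ that generates $F$, the variable $m(Y(\tilde P),\tilde P)$ is the orthogonal projection of the target on $\cH$, and
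\[
\E\Big[\big(Y_j(p')[w]-m(Y(\tilde P),\tilde P)\big)^2\Big]=\rho^2 .
\]
In particular, if $\rho=0$, then the market-level counterfactual is identified. The space $\cH$ contains all polynomials of degree at most $r$ in finitely many shares from $Y(\tilde P)$.
\end{theorem}

The number $\rho^2$ is an identified upper bound on the average conditional variance of the target given the baseline profile and price. This is the quantity that homogeneity sets to zero. Whatever its value, the interval $m\pm\rho/\sqrt\delta$ covers the true counterfactual in at least a fraction $1-\delta$ of markets.

If $\rho=0$, then $F$ itself rules out every structure with hidden differences in the target. This is consistent with Chen's result that identification requires homogeneity. What changes is that the analyst can check the requirement and need not assume it.\footnote{Under Assumption~\ref{as:iv}, let $\tilde P$ be an independent copy of $P$ and suppose $\rho=0$. If the law of $(G,P)$ is absolutely continuous with respect to the product of its marginals, then null sets transfer, and $Y_j(p')[w]=m(Y,P)$ almost surely at the market's own endogenous price.}

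\begin{ex}[Arbitrary tastes, common price sensitivity]\label{ex:common}
Suppose that, in truth, $\beta$ is independent of $\nu$ within each market and has the same distribution in all markets. The distribution of $\nu$ varies arbitrarily. Then $\rho=0$ for every target (Appendix~\ref{app:proofs}). Profiles in this example can cross at one $w$ and differ elsewhere, and markets with equal shares at $w$ can respond differently to price. So counterfactuals are identified although both restrictions of \citet{bh24} fail. If $\nu$ is a market-level shock plus a logit shock, the example is a standard mixed logit, and the data confirm its predictions.
\end{ex}

We can often identify more than moments. Let $\bar\theta$ be the mean of $G$, and let $G^\circ$ be the distribution of $\theta-\bar\theta$. We call $G^\circ$ the \emph{shape} of the market.

\begin{theorem}\label{thm:full}
Suppose $n\ge2$. Suppose that, under some $F^*\in\cP^*$ generating $F$, the shape $G^\circ$ is almost surely a function of one marginal $L_\#G$, where $L$ has $n-1$ rows. Then the same is true under every structure in $\cP^*$ that generates $F$, and the distribution of $G$ is identified at $F$.

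Consequently, the joint distribution of all potential outcomes is identified. The market-level counterfactual $Y(p')$ is identified from $Y(p)$ if and only if profile homogeneity holds for this pair of prices, and $F$ determines whether it does.
\end{theorem}

The theorem does not restrict the $J+K$ market means $\bar\theta$ or their dependence on the shape. It delivers the conditional distribution of a market's elasticities and welfare effects given its baseline profile, with no prior.

\begin{ex}[Market-specific mixed logit]\label{ex:blp}
Let $K=1$ and $\nu=\xi+x\gamma+\varepsilon$. Here $\xi$ is a market-level shock, $x$ is a fixed $J\times d$ matrix of rank $d$, and $\varepsilon$ is an independent logit shock. The distribution of $(\gamma,\beta)$ varies arbitrarily across markets, subject to the tail condition. This is a micro-data version of Chen's example of a model that violates homogeneity.

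Take $L\theta=(x^+\nu,\beta)$, where $x^+$ is the pseudoinverse. Centering $L_\#G$ and deconvolving the logit shock gives the centered distribution of $(\gamma,\beta)$, and hence $G^\circ$. So Theorem~\ref{thm:full} applies when $n\ge d+2$. If price has the only random coefficient, then $n\ge2$ is enough.
\end{ex}

Theorem~\ref{thm:full} also applies with $n\ge2$ whenever there are countably many shapes, of any form. Their characteristic functions are analytic, so almost every one-dimensional marginal distinguishes them all.

\section{Discussion}\label{sec:discussion}

\subsection{The order condition is sharp}

One might hope that the whole distribution of $G$ is always identified, or at least that profile homogeneity is always sufficient. Neither is true.

\begin{theorem}\label{thm:sharp}
Fix any price distribution allowed by Assumption~\ref{as:ex}.
\begin{enumerate}
\item If $NK>J$, then two structures in $\cP^*$ generate the same $F$ but have different values of $\E\prod_{i=1}^N Y_0(p^i)[w^i]$, for some $w^i\in\cW$ and some $p^i$ in the support of $P$.
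\item If $K=1$, then two structures in $\cP^*$ generate the same $F$ and have the following properties for all $p\ne p'$. Under each, every share at $p'$ is a polynomial of degree at most $J$ in finitely many shares at $p$. For almost every market, the two polynomial rules give different profiles at $p'$.
\end{enumerate}
\end{theorem}

Part (1) and Theorem~\ref{thm:moments} show that, with exogenous prices, moments of order $N$ are identified throughout the model exactly when $NK\le J$. In particular, cross-world covariances require $K\le J/2$. Some bound on the dimension of market-specific price responses is therefore unavoidable.

Part (2) locates the boundary for market-level counterfactuals when $K=1$. By Theorem~\ref{thm:predict}, a homogeneous rule of degree $J-1$ is always identified. A rule of degree $J$ need not be, even if homogeneity is assumed. The two structures are uniform distributions on the two components of the orthogonal group $O(J+1)$. For $J=1$ they correspond to the two families of lines on a hyperboloid, which appear in the study of line integrals by \citet{john}.

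\subsection{What a positive error means}

Theorem~\ref{thm:predict} can confirm homogeneity, but $\rho>0$ does not refute it. The counterfactual could be a function of the profile that lies outside $\cH$. Theorem~\ref{thm:sharp}(2) shows that such a function may be impossible to learn. In the class covered by Theorem~\ref{thm:full} there is no ambiguity, since the conditional variance itself is identified. In either case, $\rho$ remains the exact error of a feasible prediction.

\section{Nonparametric price responses and bounded instruments}\label{sec:bounded}

Only the \emph{market-specific} part of the price response must have finitely many coefficients. Add to utility a shock $\epsilon(p)\in\R^J$ that is independent of $\theta$. Its distribution $\Lambda_p$ is unknown, common to all markets, and otherwise nonparametric in $p$. Now $\Gamma_p=(M_p)_\#G*\Lambda_p$. We assume that, on the support of $P$, the map $p\mapsto\Lambda_p$ is weakly continuous and $\sup_p\int e^{c|\epsilon|}\,d\Lambda_p<\infty$ for some $c>0$. We maintain Assumption~\ref{as:md}.

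\begin{prop}\label{prop:kernel}
In this larger model, the following hold for prices in the support of $P$.
\begin{enumerate}
\item Under Assumption~\ref{as:ex}, Theorem~\ref{thm:moments}(2) and Theorem~\ref{thm:predict} remain true.
\item Suppose instead that the model sets $\beta=0$ and $Z\indep G$, and that $P$ given $Z$ is boundedly complete.\footnote{That is, a bounded $f$ with $\E[f(P)\mid Z]=0$ satisfies $f(P)=0$ almost surely.} Then all market-level counterfactuals are identified.
\end{enumerate}
\end{prop}

If $\beta=0$ and each $G$ is a point mass, this is an additive random utility version of the model of \citet{bh24}. Part (2) keeps their type of instrument condition \citep{np} and allows arbitrary pricing. It replaces their $J$ market-level shocks with an arbitrary market-specific distribution of tastes. It does assume that price responses are common.

We can drop that assumption too, and keep bounded instruments, if we accept an error that vanishes with the number of products. Return to Assumption~\ref{as:ru} with $K=1$. Suppose $\nu=\tilde\nu+\varepsilon$, where $\varepsilon$ is an independent logit shock. Deconvolution of the profile gives the distribution $\tilde\Gamma$ of $\tilde\nu+\beta P$. We then run an instrumental variables regression across products, separately for each consumer type. Define
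\[
\check\beta(v)=\frac{Z^\top v}{Z^\top P},\qquad
\check Y(p')[w]=\int \ell\big(w+v+\check\beta(v)(p'-P)\big)\,d\tilde\Gamma(v),
\]
where $\ell$ is the vector of logit choice probabilities.

\begin{prop}\label{prop:large}
Suppose that, given $G$, the coordinates of $Z\in\R^J$ are uncorrelated, with mean zero and variance at most one. Let $P$ be arbitrary with $Z^\top P\neq0$, and let $\sigma^2=J^{-1}\int|\tilde\nu|^2$ be the market's mean squared taste. With probability at least $1-\delta$ given $G$, for all $p'$ and $w$,
\[
\sum_{j=0}^J\big|\check Y_j(p')[w]-Y_j(p')[w]\big|\le
\frac{\sigma\,\|p'-P\|_\infty}{\sqrt{\delta J}\;|Z^\top P/J|}.
\]
\end{prop}

This bound uses data from a single market. The quantity $Z^\top P/J$ is the observed strength of the first stage.

The order $J^{-1/2}$ cannot be improved for log odds, even with randomized prices. Let all consumers in a market share $\tilde\nu\sim N(0,I_J)$ and an independent $\beta\sim N(-1,1)$, and let $P\in[1,2]^J$. Then
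\[
\var(\beta\mid Y,P)=(1+|P|^2)^{-1}\ge(1+4J)^{-1},
\]
and $\beta$ is the change in the log odds of good 1 against the outside good when $p_1$ rises by one.

One case remains between our positive and negative results. Theorem~\ref{thm:sharp}(1) also applies under Assumption~\ref{as:iv}, by taking $Z=P$ with unbounded support. We do not know whether moments with $NK=J$ are identified under arbitrary pricing.

\appendix

\section{Proofs}\label{app:proofs}

Let $\theta^1,\theta^2,\dots$ be i.i.d.\ draws from $G$, conditional on $(G,P,Z)$. By Assumption~\ref{as:md}, $F$ determines the law of $(\Gamma_P,P,Z)$. It therefore determines the law of $(M_P\theta^1,\dots,M_P\theta^N,P,Z)$ for every $N$.

We use three standard facts. First, a distribution with a finite exponential moment is determined by its moments. Its characteristic function is real analytic, and hence nonzero outside a closed null set. By H\"older's inequality, $(\theta^1,\dots,\theta^N)$ has an exponential moment. Second, the law of a random distribution is determined by the laws of its finite i.i.d.\ samples, by the law of large numbers. Third, a finite signed measure is determined by its Fourier transform.

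\begin{lemma}\label{lem:poly}
Let $s\mapsto L(s)$ be a polynomial map from a Euclidean space to matrices with $J+K$ columns. Suppose that two structures agree on all mixed moments of $(L(s)\theta^1,\dots,L(s)\theta^N)$, for all $N$ and all $s$ in a nonempty open set. Then they agree on the distribution of $L(s)_\#G$ for every $s$.
\end{lemma}

\begin{proof}
Each mixed moment is a polynomial in $s$, so the moments agree for every $s$. The first two facts above complete the proof.
\end{proof}

\begin{lemma}\label{lem:open}
Let $U\subset\R^J$ be nonempty and open. Let $U'$ be the set of points in $U$ whose coordinates are distinct and nonzero.
\begin{enumerate}
\item If $NK\le J$, then $\{T^\top M_p: T\in\R^{J\times N},\,p\in U\}$ has nonempty interior in $\R^{N\times(J+K)}$.
\item If $NK\le J-1$, then $\{T\in\R^{J\times N}:T^\top b(e)=0\text{ for some }e\in U'\}$ has nonempty interior.
\end{enumerate}
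\end{lemma}

\begin{proof}
Fix $p\in U'$. Split $\{1,\dots,NK\}$ into blocks $I_1,\dots,I_N$ of size $K$. Suppose that column $i$ of $T$ has nonzero entries on $I_i$ and zero entries on the other blocks. The derivative of $T^\top b(p)$ with respect to $(p_1,\dots,p_{NK})$ is then block diagonal, with blocks
\[
\big(k\,T_{ji}\,p_j^{k-1}\big)_{k\le K,\;j\in I_i}.
\]
Each block is a Vandermonde matrix with rescaled rows and columns, so the derivative is invertible.

(1) At such a point, $(T,p)\mapsto[\,T^\top\;\;T^\top b(p)\,]=T^\top M_p$ is a submersion. Its image contains an open set.

(2) Now $J$ belongs to no block. Let column $i$ of $T$ be a nonzero solution of $t^\top b(p)=0$ supported on $I_i\cup\{J\}$. One exists because there are $K$ equations in $K+1$ unknowns. Any $K$ rows of $b(p)$ are linearly independent, so all $K+1$ entries of the solution are nonzero. The derivative above is thus invertible. By the implicit function theorem, every matrix near $T$ solves the equation at some $e\in U'$ near $p$.
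\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Take two structures that generate $F$. By Lemma~\ref{lem:poly}, part (1) follows if they agree on the law of $(L\theta^1,\dots,L\theta^N)$ for all $N$ and all $L$ in a nonempty open subset of $\R^{n\times(J+K)}$.

\emph{Exogenous prices.} Since $P\indep G$, each mixed moment of $(M_p\theta^1,\dots,M_p\theta^N)$ agrees across the two structures for almost every $p$ under the law of $P$. By continuity, it agrees on the support of $P$, which contains an open set. Lemma~\ref{lem:poly} then shows that
\begin{equation}\label{eq:single}
\text{the distribution of $\Gamma_p$ is identified for every $p\in\R^J$.}
\end{equation}
So the structures agree for every $L=T^\top M_p$. By Lemma~\ref{lem:open}(1), these matrices contain an open set.

\emph{Endogenous prices.} Fix $e\in\mathcal E$ with distinct nonzero coordinates, so that $b(e)$ has rank $K$. Let $\Pi(p)$ be the orthogonal projection on the complement of the column space of $b(p)$. For $\lambda>0$, we have $b(p)=b(p/\lambda)\diag(\lambda,\dots,\lambda^K)$. Hence, conditional on $Z\in B_m$ and in probability,
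\[
\Pi(P)=\Pi(P/\lambda_m)\to\Pi(e),\qquad
b(P)^+=\diag(\lambda_m^{-1},\dots,\lambda_m^{-K})\,b(P/\lambda_m)^+\to0 .
\]
The second equality holds on the event that $b(P)$ has rank $K$, whose probability tends to one. On that event, the net valuations $v^l=\nu^l+b(P)\beta^l$ satisfy
\[
\Pi(P)v^l=\Pi(P)\nu^l,\qquad b(P)^+v^l=\beta^l+b(P)^+\nu^l .
\]
Since $Z\indep G$, conditioning on $Z\in B_m$ does not change the law of $(\theta^1,\dots,\theta^N)$. By Slutsky's theorem, the conditional law of $(\Pi(P)v^l,b(P)^+v^l)_{l\le N}$ converges to the law of $(\Pi(e)\nu^l,\beta^l)_{l\le N}$. Each term of this sequence is determined by $F$, so the limit is too.

Now let $L=[\,T^\top\;\;S\,]$, where $T^\top b(e)=0$ and $S\in\R^{n\times K}$ is arbitrary. Then $L\theta=T^\top\Pi(e)\nu+S\beta$, so the structures agree for $L$. By Lemma~\ref{lem:open}(2), these matrices contain an open set as $e$ varies. This proves (1).

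For (2), the measure $\E[G^{\otimes N}]$ has Fourier transform $\E\prod_{i\le N}\hat G(\tau_i)$. The product is a function of $L_\#G$, where $L$ has rows $\tau_1^\top,\dots,\tau_N^\top$ and $n-N$ zero rows. By (1), $\E[G^{\otimes N}]$ is identified. Each share $Y_j(p)[w]$ is the $G$-measure of a known set, so the moment in (2) is the $\E[G^{\otimes N}]$-measure of a known product set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:predict}]
Write $X=Y_j(p')[w]$. Let $\cH_0$ be the linear span of \eqref{eq:generators}, viewed as a fixed set of functions of a profile and a price. We claim that $\E[X^2]$, $\E[hX]$ and $\E[hh']$ are identified for $h,h'\in\cH_0$. Because $\tilde P\indep G$, it suffices to show this for generators and with $\tilde P=p$ fixed.

The moment $\E[X^2]$ is identified by Theorem~\ref{thm:moments}(2). For $\E[hX]$, consider the signed measure $\E[\varphi(R_\#\Gamma_p)\,G]$. Its Fourier transform at $\tau$ is the mean of a function of $L_\#G$, where $L$ stacks $RM_p$ and $\tau^\top$. This matrix has $r+1\le n$ rows, so the measure is identified. Hence so is $\E[hX]$.

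Under Assumption~\ref{as:ex}, $\E[hh']$ is identified by \eqref{eq:single}. Under Assumption~\ref{as:iv}, $hh'$ is a function of a marginal of $G$ of dimension $2r\le n$, and Theorem~\ref{thm:moments}(1) applies. This proves the claim.

It follows that $\rho^2=\inf_{h\in\cH_0}\E[(X-h)^2]$ is determined by $F$. Choose $h_k\in\cH_0$ with $\E[(X-h_k)^2]\le\rho^2+4^{-k}$, and set $m=\limsup_k h_k$ where this is finite and $m=0$ elsewhere. Take any structure that generates $F$, and let $X^*$ be the projection of $X$ on $\cH$ under that structure. By Pythagoras, $\E[(h_k-X^*)^2]\le4^{-k}$. Thus $h_k\to X^*$ almost surely, so $m=X^*$ and $\E[(X-m)^2]=\rho^2$.

For the last statement, let $\psi\in L^2$ be orthogonal to $\cH$. The signed measure $\E[\psi\,\delta_{\tilde P}\otimes\Gamma_{\tilde P}^{\otimes r}]$ has Fourier transform
\[
\E\Big[\psi\,e^{iu^\top\tilde P}\prod_{l\le r}\hat\Gamma_{\tilde P}(t^l)\Big]=0,
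\]
since the real and imaginary parts of the factor multiplying $\psi$ lie in $\cH_0$. So the measure vanishes, and $\psi$ is orthogonal to every product of at most $r$ shares. These products therefore lie in the closed space $\cH$.
\end{proof}

\begin{proof}[Proof for Example~\ref{ex:common}]
Let $B$ be the common distribution of $\beta$. For almost every $t$, we have $\hat B(b(\tilde P)^\top t)\ne0$ almost surely, by analyticity and Fubini's theorem. For such $t$,
\[
\hat\Gamma_{p'}(t)=c(\tilde P)\,\hat\Gamma_{\tilde P}(t),\qquad
c(p)=\frac{\hat B(b(p')^\top t)}{\hat B(b(p)^\top t)} .
\]
Multiply by $\mathbf 1\{|c(\tilde P)|\le k\}$ and let $k\to\infty$. Since $|\hat\Gamma_{p'}(t)|\le1$, dominated convergence shows that the real and imaginary parts of $\hat\Gamma_{p'}(t)$ lie in $\cH$. If $\psi$ is orthogonal to $\cH$, then $\E[\psi\,\Gamma_{p'}]$ has a continuous Fourier transform that vanishes almost everywhere. So this measure is zero. Hence every share at $p'$ lies in $\cH$, and $\rho=0$.
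\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Write $S=L_\#G$, and suppose $G^\circ=\Psi(S)$ almost surely under $F^*$, with $\Psi$ Borel. Take any other structure that generates $F$. For $\tau\in\R^{J+K}$, let $L_\tau$ stack $L$ and $\tau^\top$. By Theorem~\ref{thm:moments}(1), $(L_\tau)_\#G$ has the same law under both structures. The triple
\[
\big(S,\;\widehat{G^\circ}(\tau),\;\tau^\top\bar\theta\big)
\]
is a function of $(L_\tau)_\#G$, so it also has the same law under both.

This has two implications. First, under the other structure, $\widehat{G^\circ}(\tau)=\widehat{\Psi(S)}(\tau)$ almost surely for every rational $\tau$. By continuity, $G^\circ=\Psi(S)$ almost surely. Second, $\E[\varphi(S)e^{i\tau^\top\bar\theta}]$ agrees across the structures for all $\tau$ and all bounded $\varphi$. So the law of $(S,\bar\theta)$ agrees. Under both structures, $G$ is the translate of $\Psi(S)$ by $\bar\theta$, so the law of $G$ agrees.

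All potential outcomes are known functions of $G$. Therefore an almost sure identity $Y(p')=m(Y(p))$ holds under one of these structures if and only if it holds under all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In both parts we construct a random distribution $\tilde G$ with bounded support, and we obtain $G$ by adding an independent logit shock to $\nu$. Let $\Lambda$ be the law of that shock. The outside share is then a mixture of the functions $(1+\sum_je^{w_j+v_j})^{-1}$. These are holomorphic and bounded by one on $\{|\operatorname{Im}w_j|<\pi/2\text{ for all }j\}$. So outside shares, and expectations of their products, are real analytic in $w$, and Assumptions~\ref{as:ru} and~\ref{as:md} hold. In each structure, $(P,Z)$ is independent of $G$ and has the same law.

(1) Consider the cone
\[
\Sigma=\{(M_p^\top t^1,\dots,M_p^\top t^N):p,t^1,\dots,t^N\in\R^J\}\subset\R^{N(J+K)} .
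\]
Its $N(J+K)$ coordinates are polynomials in $NJ+J<N(J+K)$ variables, so they are algebraically dependent. Hence some nonzero real polynomial $q$ vanishes on $\Sigma$. Since $\Sigma$ is a cone, we may take $q$ homogeneous.

Choose disjoint open balls $O_1,\dots,O_N\subset\R^{J+K}$ and a nonzero $\eta\in C_c^\infty(O_1\times\dots\times O_N)$. Let $D=q(\partial)\eta$. Then $\hat D$ is a nonzero constant times $q\hat\eta$. So $D\neq0$, while $\hat D=0$ on $\Sigma$. In particular, $\int D=0$. Let $f$ be the uniform density on $O_1\times\dots\times O_N$. For small $\kappa>0$, both $f_\pm=f\pm\kappa D$ are densities.

Under structure $\pm$, draw $(\vartheta_1,\dots,\vartheta_N)\sim f_\pm$ and set $\tilde G=N^{-1}\sum_i\delta_{\vartheta_i}$. Because $\hat D=0$ on $\Sigma$, the vector $(M_p\vartheta_1,\dots,M_p\vartheta_N)$ has the same law under both structures, for every $p$. This vector determines $Y(p)$, so the structures generate the same $F$.

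Let $\Delta=\E_+[\tilde G^{\otimes N}]-\E_-[\tilde G^{\otimes N}]$. Its restriction to $O_1\times\dots\times O_N$ is $2\kappa N^{-N}D\ne0$. So $\hat\Delta$ is a nonzero analytic function. The difference in $\E\prod_i\hat\Gamma_{p^i}(t^i)$ between the two structures is
\[
\hat\Delta(M_{p^1}^\top t^1,\dots,M_{p^N}^\top t^N)\prod_i\hat\Lambda(t^i).
\]
Let the $t^i$ vary freely, and let the $p^i$ vary separately in the interior of the support of $P$. By Lemma~\ref{lem:open}(1) with one row, the argument of $\hat\Delta$ then covers an open set. So the difference is nonzero for some choice. For those prices, the measures $\E_\pm[\Gamma_{p^1}\otimes\dots\otimes\Gamma_{p^N}]$ differ. Hence their distribution functions differ, which means that $\E_\pm\prod_iY_0(p^i)[w^i]$ differ somewhere. By analyticity, they differ at some point of $\cW^N$.

(2) Now $M_p=[\,I_J\;\;p\,]$. Let $\chi$ be a smooth, compactly supported density on $\R^{J+1}$. Let $\chi_l(\nu,\beta)=\chi(\nu-c_l,\beta)$, where $c_1,\dots,c_{J+1}\in\R^J$ are distinct. Let $f$ be a compactly supported density that is bounded away from zero on their supports. All of these can be supported in $\{\beta<0\}$. For an orthogonal matrix $Q\in O(J+1)$ with rows $Q_l^\top$, let $\tilde G$ have density
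\[
f-\kappa\sum_{l=1}^{J+1}Q_l^\top\nabla\chi_l .
\]
For small $\kappa>0$, this is a density for every $Q$. Under structure $\pm$, draw $Q$ uniformly from $\{Q\in O(J+1):\det Q=\pm1\}$.

Let $U_p=QM_p^\top$, with rows $u_l^\top$. Then
\[
\hat\Gamma_p(t)=\hat\Lambda(t)\Big[\hat f(M_p^\top t)+i\kappa\,\hat\chi(M_p^\top t)\sum_l(t^\top u_l)\,e^{it^\top c_l}\Big].
\]
So the profile is an affine function of $U_p$. This function is injective. Indeed, $\hat\Lambda(t)\hat\chi(M_p^\top t)\ne0$ near $t=0$, and the functions $t_ke^{it^\top c_l}$ are linearly independent on any open set. Injectivity passes to the outside shares on $\cW$ by analyticity. As $U_p$ is finite-dimensional, it is an affine function of finitely many shares at $p$.

Let $O_p$ be the orthogonal reflection of $\R^{J+1}$ that fixes the columns of $M_p^\top$. The map $Q\mapsto QO_p$ carries one uniform distribution to the other and leaves $U_p$ unchanged. So the two structures generate the same $F$.

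For a $(J+1)\times J$ matrix $U$, define the vector $C(U)$ by $x^\top C(U)=\det[\,U\;\;x\,]$ for all $x$. Its entries are polynomials of degree $J$ in $U$. For orthogonal $Q$, we have $C(QU)=\det(Q)\,QC(U)$. The vector $\zeta=C(M_p^\top)$ is nonzero and orthogonal to the columns of $M_p^\top$, so it is proportional to $(-p,1)$. Under structure $\pm$, therefore,
\[
Q=\big[\,U_p\;\;\pm C(U_p)\,\big]\,\big[\,M_p^\top\;\;\zeta\,\big]^{-1}.
\]
Thus $Q$ is a polynomial of degree at most $J$ in finitely many shares at $p$. The same is true of every share at $p'$, since these are affine in $Q$.

Given the same $U_p$, the two rules return $Q$ and $QO_p$. Their values of $U_{p'}$ differ by
\[
Q(I-O_p)M_{p'}^\top=2|\zeta|^{-2}\,Q\zeta\,(M_{p'}\zeta)^\top .
\]
This is nonzero, because $M_{p'}\zeta$ is a nonzero multiple of $p'-p$. By injectivity, the predicted profiles differ.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
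(1) The distribution of $\Gamma_p$ is identified for almost every $p$ under the law of $P$. By weak continuity, it is identified for every $p$ in the support. For $L\in\R^{n\times(J+K)}$, any $N$, and $x_1,\dots,x_N\in\R^n$ near zero, define
\[
\Phi_L(x_1,\dots,x_N)=\frac{\E\prod_l\hat G(L^\top x_l)}{\prod_l\E\,\hat G(L^\top x_l)} .
\]
This function is analytic near zero, and its Taylor coefficients are polynomials in $L$. If $L=T^\top M_p$ with $p$ in the support, the nonrandom factors $\hat\Lambda_p(Tx_l)$ cancel, and
\[
\Phi_L=\frac{\E\prod_l\hat\Gamma_p(Tx_l)}{\prod_l\E\,\hat\Gamma_p(Tx_l)},
\]
which is identified. By Lemma~\ref{lem:open}(1), the Taylor coefficients are then identified for every $L$.

Take prices $p^1,\dots,p^q$ in the support and matrices $T_1,\dots,T_q$ with $J$ rows each and $n$ columns in total. Let $L$ stack the matrices $T_i^\top M_{p^i}$. For any finite list of indices $i_l$ and small vectors $y_l$,
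\[
\E\prod_l\hat\Gamma_{p^{i_l}}(T_{i_l}y_l)=\Phi_L(x_1,\dots,x_N)\prod_l\E\,\hat\Gamma_{p^{i_l}}(T_{i_l}y_l),
\]
where $x_l$ equals $y_l$ in block $i_l$ and zero elsewhere. The right side is identified. The left side is the characteristic function of conditionally independent draws from the marginals $(T_i^\top)_\#\Gamma_{p^i}$. These draws have exponential moments, so their joint law is identified. Hence the joint law of the $q$ marginals is identified.

In particular, $\E\prod_{i\le N}\hat\Gamma_{p^i}(t^i)$ is identified for $N\le n$, and so is $\E[\varphi(R_\#\Gamma_p)\hat\Gamma_{p'}(t)]$ for $R$ with $n-1$ rows. Fourier inversion gives Theorem~\ref{thm:moments}(2) and the moments $\E[hX]$ in the proof of Theorem~\ref{thm:predict}. The moments $\E[hh']$ depend only on the distribution of $\Gamma_p$. The rest of that proof is unchanged.

(2) Fix $t\in\R^J$ and an integer $s\ge1$. The $s$th cumulant of $t^\top v$ under $\Gamma_p$ is $A+k(p)$. Here $A$ is the market's $s$th cumulant of $t^\top\nu$, and $k(p)$ is the $s$th cumulant of $t^\top\epsilon(p)$. The variable $A$ is integrable and independent of $Z$. The function $k$ is bounded and continuous on the support of $P$.

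The sum $A+k(P)$ is observed, so $\E[k(P)\mid Z]$ is identified up to a constant. By bounded completeness and continuity, $k(p')-k(p)$ is identified for all $p,p'$ in the support. Adding these differences to the cumulants of $\Gamma_p$ gives the cumulants of $\Gamma_{p'}$, in every direction and of every order. They determine $\Gamma_{p'}$, which has an exponential moment almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
For a direction $d\in\R^J$, set $d_0=0$ and $\bar d=\sum_{j=0}^J\ell_jd_j$. The derivative of $\ell_j$ in direction $d$ is $\ell_j(d_j-\bar d)$, and
\[
\sum_j\ell_j|d_j-\bar d|\le\Big(\sum_j\ell_jd_j^2\Big)^{1/2}\le\|d\|_\infty .
\]
So $\|\ell(u)-\ell(u')\|_1\le\|u-u'\|_\infty$. For $v=\tilde\nu+\beta P$, we have $\check\beta(v)-\beta=Z^\top\tilde\nu/Z^\top P$. By Jensen's inequality, the left side of the claimed bound is at most
\[
\frac{\|p'-P\|_\infty}{|Z^\top P|}\Big(\int(Z^\top\tilde\nu)^2\Big)^{1/2},
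\]
where the integral is over the market's consumers. Given $G$, this integral has mean at most $J\sigma^2$. By Markov's inequality, it is at most $J\sigma^2/\delta$ with probability at least $1-\delta$.
\end{proof}

\section{An unknown demographic index}\label{app:index}

Replace $w_j$ in Assumption~\ref{as:ru} by $g_j(w)$, where $g$ is unknown. Suppose that $J\ge2$, that $\cW$ is an open box, and that $\nu$ contains an independent logit shock of any scale. Since $G$ is unrestricted, the location and positive scale of $g$ are normalizations. The argument below uses symmetry of substitution, as in \citet{ar}.

\begin{prop}
The index $g$ is identified up to location and positive scale in each of the following cases.
\begin{enumerate}
\item The index is market-specific, and each $g_j$ is a $C^1$ function of $w_j$ alone with positive derivative. In this case, one market's profile determines its index.
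\item The index is common to all markets and $C^2$, with invertible Jacobian. At each $w$, the support of the observed $J\times J$ Jacobian $D_wY[w]$ of inside shares spans a space of dimension $J(J+1)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
The inside shares are $Y[w]=S(g(w))$, where $S$ is a mixture of logit share functions. So $DS$ is symmetric and positive definite, with negative off-diagonal entries.

(1) For $j\ne k$, symmetry gives
\[
\frac{\partial Y_j/\partial w_k}{\partial Y_k/\partial w_j}=\frac{g_k'(w_k)}{g_j'(w_j)} .
\]
These ratios determine all the derivatives up to one common factor.

(2) Let $g$ and $\tilde g$ both be consistent with the data. Then $(Dg)^\top D_wY$ and $(D\tilde g)^\top D_wY$ are symmetric and positive definite. By the dimension condition, the values of the first matrix span all symmetric matrices. So $C=(D\tilde g)^\top(Dg)^{-\top}$ has the property that $CA$ is symmetric for every symmetric $A$. This forces $C=\lambda(w)I$, and $\lambda(w)>0$. Hence $d\tilde g_j=\lambda\,dg_j$, and so $d\lambda\wedge dg_j=0$ for all $j$. The forms $dg_j$ are linearly independent and $J\ge2$, so $\lambda$ is constant.
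\end{proof}

Once reindexed by $g(w)$, the profile satisfies Assumptions~\ref{as:ru} and~\ref{as:md} on the open set $g(\cW)$. Theorems~\ref{thm:moments}--\ref{thm:full} then apply directly in case (2). In case (1), they apply conditional on $g$, provided their assumptions hold conditional on $g$.

\end{document}
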